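\documentclass[a4paper,runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\diam}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\Lmu}{L_\mu}
\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathbb{S}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\fF}{\mathsf{F}}
\newcommand{\fS}{\mathsf{S}}
\newcommand{\fT}{\mathsf{T}}
\newcommand{\stp}{\mathit{stop}}
\newcommand{\gor}{\mathsf{or}}
\newcommand{\gbit}{\mathsf{bit}}
\newcommand{\groot}{\mathsf{root}}
\newcommand{\gedge}{\mathsf{edge}}
\newcommand{\gmark}{\mathsf{mark}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\AG}{\mathrm{AG}\,}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\tree}{\mathrm{tree}}
\newcommand{\slot}{\mathrm{slot}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\Rows}{\mathrm{Rows}}
\newcommand{\link}{\rightsquigarrow}
\newcommand{\sse}{\subseteq}
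\newcommand{\sq}{\sqsubseteq}
\newcommand{\mute}[1]{\lceil #1\rceil}
\renewcommand{\phi}{\varphi}
\newenvironment{proofof}[1]{\begin{trivlist}\item[\hskip\labelsep{\bf Proof of #1.}]}{\qed\end{trivlist}}

\title{Definability in Game Logic Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Parikh's game logic is a proper fragment of the $\mu$-calculus, and the parity
automata that correspond to its formulas are known. We show that (1) it is
undecidable whether a formula of the $\mu$-calculus is equivalent over Kripke
models to a formula of game logic, (2) the same holds for every level $k\geq 2$
of the variable hierarchy of the $\mu$-calculus, and (3) game logic has neither
Craig interpolation nor the Beth property, over neighbourhood models as well as
over Kripke models. The undecidability results already hold over finite trees.
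The proofs use a notion of width for syntax graphs, which counts the exits
through which a play can leave a part of an automaton. Game logic has width one,
and the $k$-variable fragment has width at most $k$.
\end{abstract}

\section{Introduction}

Parikh's game logic \cite{Parikh85} describes what a player can force in a game
that is assembled from atomic games by composition, choice, iteration, tests and
the exchange of roles. Its general semantics uses monotone neighbourhood models.
Over Kripke models, which are a special case, it is an extension of PDL that can
be compared directly with the modal $\mu$-calculus. Game logic meets every level
of the alternation hierarchy \cite{Berwanger03}, yet each of its formulas can be
written with two fixpoint variables \cite{Pauly01}. Berwanger, Gr\"adel and
Lenzi \cite{BGL07} proved that the hierarchy of the $k$-variable fragments
$\Lmu[k]$ is strict. Game logic is therefore a proper fragment, and one would
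like to know which properties belong to it.

There are several syntactic answers. Carreiro \cite{Carreiro15} and Abou El Wafa
and Platzer \cite{AP24} describe equivalent fragments of the $\mu$-calculus.
Hansen, Kupke, Marti and Venema \cite{HKMV17} describe an equivalent class of
parity automata, the \emph{game logic graphs}. They also raise the question of
normal forms, and point to the results on interpolation and expressivity that
normal forms provide for the $\mu$-calculus. None of these descriptions tells us
whether a given formula or automaton is \emph{equivalent} to one of the required
shape.

In this paper we prove that, over Kripke models, no algorithm can tell
(Theorem~\ref{thm:main}). The same proof shows that definability in $\Lmu[k]$ is
undecidable for each fixed $k\geq 2$. It follows that there is no computable
bound on the size of the smallest equivalent formula. We also show that game
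logic lacks Craig interpolation and the Beth property under both semantics, and
that the existence of an interpolant is undecidable over Kripke models
(Theorem~\ref{thm:interpolation}). To our knowledge these questions were open.
For comparison, it is decidable whether a formula of the $\mu$-calculus is
definable in basic modal logic \cite{Otto99,JK25}, and PDL has Craig
interpolation \cite{PDL25}, although PDL without tests does not
\cite{Gattinger26}.

The proof goes through the syntax graphs of \cite{HKMV17}. A play can leave the
graph of a game term through only one vertex. A recursion in game logic thus has
one bit available at each point of a model, and it depends on these bits
monotonically. We define a property in which that bit is already occupied by a
recursively computed truth value. A formula for the property then has to carry
out each step of the recursion \emph{positively} in the earlier values. We design
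the step so that this is possible exactly if a given domino system does not tile
the plane.

The closest earlier work is the following. Our notion of width plays the role
that entanglement plays in \cite{BGL07}, although the lower bound argument is
different. Kuperberg \cite{Kuperberg21} proved that definability in positive
first-order logic over words is undecidable. From him we take the idea of an
ordered alphabet in which one letter lies above the letters of two consecutive
configurations. Defining a tree property by a guess that is then verified
locally at every node is a device known from first-order logic on trees
\cite{Potthoff95}. Boja\'nczyk \cite{Bojanczyk17} proved, by other means, that a
separation problem for regular tree languages is undecidable.

Section~\ref{sec:gl} fixes the logics. Section~\ref{sec:graphs} introduces the
width of a syntax graph. Section~\ref{sec:tilings} turns domino systems into a
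separation problem for positive properties. Section~\ref{sec:main} contains the
undecidability theorem and Section~\ref{sec:interpolation} the results on
interpolation. Full proofs that are not given in the text are in the appendix.

\section{Game Logic}\label{sec:gl}

We fix countably infinite sets of proposition letters $p$ and atomic games $g$.
We work in dual and negation normal form. In this form the negation
$\neg\phi$ of any formula and the dual $\alpha^d$ of any game are definable
\cite{HKMV17}.

\begin{definition}
The formulas and games of game logic are given by
\begin{align*}
\phi &::= \top\mid\bot\mid p\mid\neg p\mid\phi\land\phi\mid\phi\lor\phi\mid\diam{\alpha}\phi,\\
\alpha &::= g\mid g^d\mid\alpha;\alpha\mid\alpha\cup\alpha\mid\alpha\cap\alpha
 \mid\alpha^*\mid\alpha^\times\mid\phi?\mid\phi!\,.
\end{align*}
A \emph{neighbourhood model} $\M$ consists of a set $S$, a valuation of the
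letters, and a monotone map $\diam{g}$ on the subsets of $S$ for each $g$. The
Boolean connectives have their usual meaning,
$\sem{\diam{\alpha}\phi}=\diam{\alpha}\sem{\phi}$, and
\[
\begin{array}{rcl@{\qquad}rcl}
\diam{g^d}Y&=&S\setminus\diam{g}(S\setminus Y) & \diam{\alpha;\beta}Y&=&\diam{\alpha}\diam{\beta}Y\\
\diam{\alpha\cup\beta}Y&=&\diam{\alpha}Y\cup\diam{\beta}Y & \diam{\alpha\cap\beta}Y&=&\diam{\alpha}Y\cap\diam{\beta}Y\\
\diam{\alpha^*}Y&=&\mu Z.\,Y\cup\diam{\alpha}Z & \diam{\alpha^\times}Y&=&\nu Z.\,Y\cap\diam{\alpha}Z\\
\diam{\phi?}Y&=&\sem{\phi}\cap Y & \diam{\phi!}Y&=&\sem{\phi}\cup Y.
\end{array}
\]
In a \emph{Kripke model} each $g$ is a binary relation, and $\diam{g}Y$ is the
set of points with a $g$-successor in $Y$. We also write $[g]$ for $\diam{g^d}$.
\end{definition}

Formulas of the $\mu$-calculus are built from constants, literals and fixpoint
variables by $\land$, $\lor$, $\diam{g}$, $[g]$, $\mu$ and $\nu$. The fragment
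$\Lmu[k]$ consists of the closed formulas with at most $k$ different variables,
each of which may be bound many times. We use the following standard facts
\cite{AN01,GTW02}: the game semantics is adequate, equivalence over Kripke models
is decidable, and simultaneous least fixpoints can be written as nested ones
(Beki\'c's principle). The first item below is due to Pauly \cite{Pauly01}.

\begin{lemma}\label{lem:translations}
\begin{enumerate}
\item For every game $\alpha$, the map $x\mapsto\diam{\alpha}x$ is defined by a
formula of the $\mu$-calculus with two variables $x,y$, in which $y$ is not free.
Every formula of game logic is equivalent to one in $\Lmu[2]$.
\item Every fixpoint-free formula with the single variable $x$ is equivalent to
$\diam{\beta}x$ for some game $\beta$.
\end{enumerate}
\end{lemma}

\section{Syntax Graphs}\label{sec:graphs}

In this section we isolate the one feature of game logic and of $\Lmu[k]$ that
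our lower bound uses.

\subsection{Width}

A \emph{syntax graph} $\G=(V,E,L,\Omega,v_I)$ is a finite directed graph with an
initial vertex $v_I$ and a priority map $\Omega\colon V\to\omega$. The map $L$
labels each vertex with a literal, with $\land$ or $\lor$, or with a modality
$\diam{g}$ or $[g]$. Literals have no successor and modal vertices have one.
Unlike \cite{HKMV17}, we allow any number of successors at $\land$ and $\lor$.

The acceptance game on a Kripke model has positions $(v,s)$. At $\lor$ Eloise,
and at $\land$ Abelard, moves to a successor of $v$ and keeps $s$. At $\diam{g}$
Eloise, and at $[g]$ Abelard, moves to the successor of $v$ and to a
$g$-successor of $s$. A player who cannot make such a move loses. At a literal
Eloise wins iff the literal is true. She wins an infinite play iff the largest
priority seen infinitely often is even. We write $s\models v$ if she wins from
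$(v,s)$, and say that $\G$ \emph{accepts} $s$ if $s\models v_I$.

\begin{definition}\label{def:width}
A \emph{region} is a pair $\rho=(R,X)$ of disjoint sets of vertices such that
every edge from $R$ ends in $C_\rho:=R\cup X$. The elements of $X$ are its
\emph{exits}. Let $N_\rho\sse C_\rho$ be the set of successors of the modal
vertices in $R$.

The \emph{$k$-regions} are defined inductively. A region $\rho=(R,X)$ with
$|X|\leq k$ is a $k$-region if $R=\emptyset$, or if there are $k$-regions
$\rho_1=(R_1,X_1)$ and $\rho_2=(R_2,X_2)$, its \emph{parts}, with
\[
R_1\cup R_2\sse R\qquad\text{and}\qquad N_\rho\sse C_{\rho_1}\cup C_{\rho_2}\sse C_\rho .
\]
The graph has \emph{width at most $k$} if $(V,\emptyset)$ is a $k$-region.
\end{definition}

\begin{proposition}\label{prop:width}
Every formula of game logic is equivalent to a syntax graph of width at most
$1$, and every formula of $\Lmu[k]$ to one of width at most $k$.
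\end{proposition}

In game logic, the exit of a subgame is the vertex at which play resumes when
the subgame is over. In $\Lmu[k]$, the exits of a subformula are the binders of
its free variables.

\subsection{Comparing Trees}

A \emph{tree} is a finite tree-shaped Kripke model, which we identify with its
root. We specify a tree $s$ by giving the letters true at the root and, for each
$g$, the set $s_g$ of its $g$-successors, which are again trees.

\begin{definition}
Fix a syntax graph, a vertex $v$ and a set $D$ of vertices.
\begin{enumerate}
\item For trees, $s\leq_v t$ means that $s\models v$ implies $t\models v$.
\item For sets of trees, $\mathcal S\leq_v\mathcal T$ means that each
$s\in\mathcal S$ has some $t\in\mathcal T$ with $s\leq_v t$, and each
$t\in\mathcal T$ has some $s\in\mathcal S$ with $s\leq_v t$.
\item For trees, $s\leq^+_v t$ means that the roots satisfy the same letters and
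$s_g\leq_v t_g$ for all $g$.
\end{enumerate}
A subscript $D$ means that the relation holds for every $v\in D$. The converse
relations are written with $\geq$, and $\sq$ stands for one of $\leq$ and $\geq$.
\end{definition}

In $\mathcal S\leq_D\mathcal T$ the partner of a tree may depend on the vertex
$v\in D$. This freedom is essential below.

\begin{lemma}\label{lem:step}
Let $\rho=(R,X)$ be a region. If $s\sq^+_{N_\rho}t$ and $s\sq_X t$, then
$s\sq_{C_\rho}t$.
\end{lemma}

\section{Tilings and Positive Properties}\label{sec:tilings}

In this section we associate a class of labelled graphs with each domino system.
If some square cannot be tiled, then two labels can be told apart by a positive
property, although the label to be accepted lies below the label to be rejected.

\subsection{Rows}

A \emph{domino system} $\Dom$ consists of a finite set $\Delta$ and relations
$\mathrm{Hor},\mathrm{Ver}\sse\Delta^2$. It tiles the $n\times n$ square if the
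square can be labelled by $\Delta$ so that horizontal neighbours are in
$\mathrm{Hor}$ and vertical neighbours are in $\mathrm{Ver}$. It is
\emph{solvable} if it tiles every square or, equivalently, the plane. By
Berger's theorem \cite{Berger66}, the set of unsolvable systems is
$\Sigma^0_1$-complete.

We add an end marker and a cursor. A \emph{cell} is an element of
$(\Delta\times\{l,c,r\})\cup\{\#\}$. The cells $(d,l)$ and $(d,c)$ are
\emph{initial}. The relations $\to$ and $\uparrow$ on cells consist of the pairs
\[
\begin{array}{l@{\quad}l}
(d,a)\to(d',a') & \text{with }(d,d')\in\mathrm{Hor}\text{ and }aa'\in\{ll,lc,cr,rr\},\\
(d,a)\to\# & \text{with }a\in\{c,r\},\\
(d,a)\uparrow(d',a') & \text{with }(d,d')\in\mathrm{Ver}\text{ and }aa'\in\{ll,cl,rc,rr\},\\
\#\uparrow\#. &
\end{array}
\]
A \emph{partial row} is a word that starts with an initial cell and follows
$\to$. It is a \emph{row} if it ends in $\#$. We extend $\uparrow$ letterwise to
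words of equal length.

\begin{lemma}\label{lem:rows}
\begin{enumerate}
\item If $\Dom$ is solvable, there are arbitrarily long chains
$w_1\uparrow\dots\uparrow w_n$ of rows.
\item If $\Dom$ does not tile the $n\times n$ square, there is no chain
$w_1\uparrow\dots\uparrow w_n$ of partial rows in which $w_1$ has length $n$ or
is a row of smaller length.
\end{enumerate}
\end{lemma}

\subsection{Labelled Graphs}

\begin{definition}\label{def:states}
The finite set $Q$ of \emph{states} consists of
\begin{itemize}
\item the \emph{control states} $(\kappa,f)$, with $\kappa\in\mathbb Z_4$ and a
\emph{flag} $f\in\{\fF,\fS,\fT\}$ (front, second, tail);
\item the \emph{cell states} $(\kappa,\gamma)$, with $\kappa\in\{0,2\}$ and
$\gamma$ a cell, and $(\kappa,\gamma,\gamma')$, with $\kappa\in\{1,3\}$ and
$\gamma\uparrow\gamma'$.
\end{itemize}
We call $\kappa$ the \emph{kind} of the state, and the state \emph{even} or
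\emph{odd} according to $\kappa$. There are three sorts of \emph{links} between
states:
\[
\begin{array}{l@{\quad}l}
\text{level:} & (\kappa,f)\link(\kappa+1,f')\quad\text{if }f=f'=\fF\text{ or }f,f'\in\{\fS,\fT\},\\
\text{critical:} & (\kappa,\fS)\link(\kappa+1,\fF),\\
\text{cell:} & (\kappa-1,\gamma)\link(\kappa,\gamma,\gamma')\link(\kappa+1,\gamma')\quad\text{for odd }\kappa.
\end{array}
\]
We order $Q$ by putting $q<q'$ if $q$ is even, $q'$ is odd, and they are linked
in one of the two directions. Let $q_+=(0,\fS)$ and $q_-=(1,\fF)$.
\end{definition}

Thus $q_+<q_-$. Control states are comparable only with control states, and a
state with flag $\fT$ is never comparable with one with flag $\fF$. Since
$\kappa+1\neq\kappa-1$ in $\mathbb Z_4$, the kinds determine the direction of a
link.

The \emph{start states} of kind $\kappa$ are the states $(\kappa,\gamma)$ with
$\gamma$ initial if $\kappa$ is even, and all cell states of kind $\kappa$ if
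$\kappa$ is odd.

\begin{definition}\label{def:qgraph}
A \emph{$Q$-graph} is a directed graph without infinite paths whose nodes are
labelled with states, subject to the following conditions.
\begin{description}
\item[(control)] A successor of a $(\kappa,\fF)$-node has state $(\kappa,\fS)$
or a start state of kind $\kappa$. A successor of a $(\kappa,\fS)$- or
$(\kappa,\fT)$-node has state $(\kappa,\fT)$, state $(\kappa+2,\fF)$, or a start
state of kind $\kappa$.
\item[(cell)] A successor of a $(\kappa,\gamma)$-node has a state
$(\kappa,\gamma')$ with $\gamma\to\gamma'$. A successor of an odd cell node is a
cell node of the same kind.
\item[(witness)] Every $(\kappa,\fS)$-node has a $(\kappa+2,\fF)$-successor.
Every even control node has a successor that is a cell node. Every
$(\kappa,\gamma)$-node with $\gamma\neq\#$ has a successor.
\end{description}
\end{definition}

All nodes on a path of a $Q$-graph have the same parity.

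\subsection{Positive Properties}

Properties are evaluated at the nodes of directed graphs in which each node
carries a set of \emph{markers} from $Q$. A node with state $q$ carries the
markers ${\downarrow}q=\{q'\mid q'\leq q\}$.

\begin{definition}
Let $K$ be a regular language over a finite set of properties. The property
$\Ex K$ holds at $x$ if there are a path $x=x_0,\dots,x_r$ and a word
$\psi_0\cdots\psi_r\in K$ such that $\psi_i$ holds at $x_i$ for all $i$.

The \emph{positive} and the \emph{negative} properties form the least pair of
classes with the following closure properties. Each atom ``marker $q$ is
present'' is positive. Negation maps each class into the other. Each class is
closed under finite conjunctions, finite disjunctions and $\Ex$.
\end{definition}

\begin{proposition}\label{prop:separator}
If $\Dom$ is unsolvable, there is a positive property that holds at every
$q_+$-node and fails at every $q_-$-node of every $Q$-graph.
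\end{proposition}

The proof considers chains of nodes with linked states, in which each odd node
inherits from its even neighbours all members of a finite set of positive
properties. The rows attached to a long chain stack up to a tiling. A chain that
ends in a critical link yields a longer such chain, at the price of passing to a
smaller set of properties. If there is no tiling, a sufficiently large set
therefore excludes even a single critical link.

\section{The Definability Problem}\label{sec:main}

This section is devoted to our main result.

\begin{theorem}\label{thm:main}
Let $\mathcal L$ be game logic or one of the fragments $\Lmu[k]$ with $k\geq2$,
and let $\mathcal K$ be a class of Kripke models that contains all finite trees.
It is undecidable whether a given formula of the $\mu$-calculus is equivalent
over $\mathcal K$ to a formula of $\mathcal L$. For the class of all Kripke
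models the problem is $\Sigma^0_1$-complete.
\end{theorem}

\subsection{The Reduction}

Fix $k\geq1$ and a domino system $\Dom$. The case $k=1$ serves for game logic.

We use the Hales--Jewett theorem \cite{HJ63} in the following form. For all $a$
and $c$ there is an $m$ with this property: whenever the words of length $m$
over a non-empty alphabet of at most $a$ letters are coloured with $c$ colours,
there is a word $w[\cdot]$ of length $m$ with at least one variable position such
that all words $w[\lambda]$ have the same colour. Here $w[\lambda]$ has the
letter $\lambda$ at every variable position. Let $m$ be such a number for $a=20$
and $c=4^k$. It does not depend on $\Dom$.

The indices $i,j\in\{1,\dots,m\}$ are called \emph{tracks}, and $h$ ranges over
$\{1,\dots,k\}$. We use one proposition letter $\stp$ and the atomic games
\[
\gor_{hi},\qquad\gbit_{ih},\qquad\groot_{ij},\qquad\gedge_{ij},\qquad\gmark_{iq}\quad(q\in Q).
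\]
Paths and reachability in a model refer to these games. The game logic formulas
\[
\WF=\diam{(\textstyle\bigcap_g g^d)^*}\bot\qquad\text{and}\qquad
\AG\psi=\diam{(\textstyle\bigcap_g g^d)^\times}\psi
\]
say that no infinite path starts at the current point, and that $\psi$ holds at
all reachable points.

\begin{definition}
Let $\M$ be a Kripke model and $Y\sse S$. The \emph{track graph} $\M_Y$ has as
nodes the pairs $(s,i)$ such that $\stp$ is false at $s$. There is an edge from
the node $(s,i)$ to the node $(t,j)$ if $t$ is an $\gedge_{ij}$-successor of $s$.
The node $(s,i)$ carries the marker $q$ if $s$ satisfies
$\diam{\gmark_{iq}}(\stp\land Y)$. It \emph{has state $q$} if its set of markers
is ${\downarrow}q$.
\end{definition}

Let $\st_{iq}(Y)$ be the modal formula which says at $s$ that $(s,i)$ is a node
with state $q$. Let $\Loc(Y)$ be the modal formula which says at $s$ that
\begin{enumerate}
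\item for each $i$, if $(s,i)$ has a state, then so does $(t,j)$ for every $j$
and every $\gedge_{ij}$-successor $t$ of $s$, and \textbf{(control)},
\textbf{(cell)} and \textbf{(witness)} hold at $(s,i)$;
\item for all $i,j$ and every $\groot_{ij}$-successor $t$ of $s$, the pair
$(t,j)$ has state $q_+$ or $q_-$.
\end{enumerate}
These formulas are not positive in $Y$. Now consider the equations
\begin{equation}\label{eq:bits}
P_h=\bigvee_i\diam{\gor_{hi}}M_i,\qquad\text{where}\quad
M_i=\bigwedge_{h'}[\gbit_{ih'}]P_{h'}\land\bigwedge_j[\groot_{ij}]\,\st_{jq_+}(P_1).
\end{equation}
On the right, every unknown is in the scope of a modality. On the points that
satisfy $\WF$ the equations therefore have a unique solution $P_1,\dots,P_k$.

\begin{definition}
A point is \emph{legal} if it satisfies $\WF\land\AG\Loc(P_1)$. We put
\[
\phi_{k,\Dom}=\WF\land\AG\Loc(P_1)\land P_1 .
\]
\end{definition}

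\begin{lemma}\label{lem:mu}
From $\Dom$ one can compute an alternation-free formula of $\Lmu[2k]$ that
defines $\phi_{k,\Dom}$ over Kripke models.
\end{lemma}

\subsection{From Unsolvable Systems to Formulas}

To evaluate a positive property, a game has to inspect markers in the middle of
an iteration, although it has only one exit. The letter $\stp$ makes this
possible: once a play has reached a $\stp$-point, all remaining moves are skipped.

\begin{lemma}\label{lem:games}
For every positive property $\psi$ and every track $j$ there is a game $\alpha$
such that, for all Kripke models $\M$, all $Y\sse S$ and all nodes $(s,j)$ of
$\M_Y$, we have $s\in\diam{\alpha}Y$ iff $\psi$ holds at $(s,j)$ in $\M_Y$.
\end{lemma}

\begin{proposition}\label{prop:upper}
Let $\Dom$ be unsolvable. Over Kripke models, $\phi_{1,\Dom}$ is equivalent to a
formula of game logic, and for $k\geq2$ the property $\phi_{k,\Dom}$ is
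equivalent to a formula of $\Lmu[k]$.
\end{proposition}

In \eqref{eq:bits} we replace $\st_{jq_+}(P_1)$ by the game for the property
from Proposition~\ref{prop:separator}. The resulting system is positive, and its
solution is a guess for $P_1,\dots,P_k$. The guess is correct below a legal
point, and legality can be checked with the guess in place of $P_1$.

\subsection{From Tilings to Indistinguishable Trees}

\begin{proposition}\label{prop:lower}
Let $\Dom$ be solvable and let $\G$ be a syntax graph of width at most $k$. There
are two legal trees, one satisfying $P_1$ and the other not, such that $\G$
accepts both or neither.
\end{proposition}

The proof is an induction on $k$-regions. For each region we build a
\emph{switch}, which lets us set $P_1,\dots,P_k$ at a point without affecting the
modal vertices of the region. If two of the $2^k$ settings give the same truth
values to the exits, the whole region confuses them. Otherwise the settings
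produce all truth values of the exits, so we can make all exits false at every
point of a track graph. The region then sees the markers only positively. A
second induction, which uses the tilings, shows that in this situation it cannot
separate $q_+$ from $q_-$.

\begin{proofof}{Theorem~\ref{thm:main}}
Take $k=1$ if $\mathcal L$ is game logic. By Propositions~\ref{prop:width},
\ref{prop:upper} and~\ref{prop:lower}, $\phi_{k,\Dom}$ is definable in
$\mathcal L$ over $\mathcal K$ iff $\Dom$ is unsolvable. By Lemma~\ref{lem:mu}
and Berger's theorem, the problem is $\Sigma^0_1$-hard. Over all Kripke models it
is in $\Sigma^0_1$, because equivalence is decidable.
\end{proofof}

\begin{corollary}
The following hold over Kripke models.
\begin{enumerate}
\item For $\mathcal L$ as in Theorem~\ref{thm:main}, no computable function
bounds the size of the smallest equivalent $\mathcal L$-formula of an
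$\mathcal L$-definable formula of the $\mu$-calculus.
\item No algorithm transforms every syntax graph into an equivalent one so that
the result is a game logic graph in the sense of \cite{HKMV17} whenever an
equivalent game logic graph exists.
\end{enumerate}
\end{corollary}

\begin{proof}
Either would decide definability. In the first case there are finitely many
candidates, up to renaming the symbols that do not occur in the input. In the
second case we use that being a game logic graph is a decidable property, and
that game logic graphs are exactly as expressive as game logic \cite{HKMV17}.
\qed
\end{proof}

\section{Interpolation}\label{sec:interpolation}

An \emph{interpolant} for a valid implication $\phi\to\psi$ is a formula
$\theta$ such that $\phi\to\theta$ and $\theta\to\psi$ are valid and every
proposition letter of $\theta$ occurs in both $\phi$ and $\psi$. We place no
restriction on the atomic games in $\theta$.

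A formula $\delta(p)$ defines $p$ \emph{implicitly} if
$\delta(p)\land\delta(p')\to(p\leftrightarrow p')$ is valid. It defines $p$
\emph{explicitly} if there is a formula $\theta$ without $p$ such that
$p\leftrightarrow\theta$ holds in every model in which $\delta(p)$ holds
everywhere. An implicit definition in this sense that is not explicit refutes the
Beth property for local as well as for global consequence.

\begin{theorem}\label{thm:interpolation}
\begin{enumerate}
\item For every $k$ there is an implication between formulas of game logic that
is valid in all neighbourhood models and has no interpolant in game logic or in
$\Lmu[k]$, even over finite trees.
\item Game logic does not have the Beth property, either over neighbourhood
models or over Kripke models.
\item Over Kripke models it is undecidable whether a valid implication between
formulas of game logic has an interpolant in game logic.
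\end{enumerate}
\end{theorem}

The reason is that a single iteration suffices to verify a solution of
\eqref{eq:bits} that is supplied by proposition letters.

\section{Conclusion}

Game logic and the $k$-variable fragments have simple descriptions in terms of
syntax graphs. We have shown that over Kripke models these descriptions become
undecidable once they are closed under equivalence, and that game logic is not
closed under interpolation or implicit definitions.

Three questions remain open. The first is whether definability in game logic is
decidable when equivalence is required over \emph{all neighbourhood models}. Our
reduction does not settle this, since Proposition~\ref{prop:separator} follows
individual paths and so relies on the relational semantics. The second is the
case of $\Lmu[1]$. The third is whether the results persist with a single atomic
game. Our construction uses the names of the games to select tracks and markers.

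\appendix

\section{Proofs from Sections 2 and 3}

\begin{proofof}{Lemma~\ref{lem:translations}}
(1) We define formulas $\tau_x(\alpha)$ and, symmetrically, $\tau_y(\alpha)$,
together with closed formulas $\tau(\phi)$. Put $\tau_x(g)=\diam{g}x$ and
$\tau_x(g^d)=[g]x$, translate $\cup$ and $\cap$ by $\lor$ and $\land$, and let
\[
\begin{array}{rcl@{\qquad}rcl}
\tau_x(\alpha^*)&=&\mu y.\,x\lor\tau_y(\alpha) & \tau_x(\alpha^\times)&=&\nu y.\,x\land\tau_y(\alpha)\\
\tau_x(\phi?)&=&\tau(\phi)\land x & \tau_x(\phi!)&=&\tau(\phi)\lor x\\
\tau_x(\alpha;\beta)&=&\tau_x(\alpha)[\tau_x(\beta)/x] & \tau(\diam{\alpha}\phi)&=&\tau_x(\alpha)[\tau(\phi)/x].
\end{array}
\]
The map $\tau$ fixes constants and literals and commutes with $\land$ and $\lor$.
No variable is captured, since the substituted formula has at most $x$ free and
replaces free occurrences of $x$. Correctness is immediate from the semantics.

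(2) Translate $x$ by $\top?$ and a literal or constant $\psi$ by $\psi?;\top!$.
Translate $\lor$ and $\land$ by $\cup$ and $\cap$, and a modality by composition
with $g$ or $g^d$.
\end{proofof}

\begin{proofof}{Proposition~\ref{prop:width}}
For game logic we follow the construction of \cite{HKMV17}. Given a game
$\alpha$ and a vertex $e$, we build a set $R_\alpha$ of new vertices, with a
distinguished entry, such that $(R_\alpha,\{e\})$ is a region. For a formula
$\phi$ we build a region $(R_\phi,\emptyset)$, also with an entry.
\begin{itemize}
\item For $g$ or $g^d$ take a modal vertex with successor $e$.
\item For $\alpha;\beta$ build $\beta$ with exit $e$, and build $\alpha$ with the
entry of $\beta$ as its exit. The entry is that of $\alpha$. Treat
$\diam{\alpha}\phi$ in the same way.
\item For $\alpha\cup\beta$ or $\alpha\cap\beta$ build both games with exit $e$.
The entry is a new $\lor$- or $\land$-vertex that points to their entries. Treat
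disjunctions and conjunctions in the same way. Literals and constants are single
vertices.
\item For $\alpha^*$ or $\alpha^\times$ the entry is a new $\lor$- or
$\land$-vertex $v$. Build $\alpha$ with exit $v$, and let $v$ point to $e$ and to
the entry of $\alpha$. Its priority exceeds all priorities in $R_\alpha$, and is
odd for $\alpha^*$ and even for $\alpha^\times$. All other vertices have
priority $0$.
\item For $\phi?$ or $\phi!$ the entry is a new $\land$- or $\lor$-vertex that
points to $e$ and to the entry of $\phi$.
\end{itemize}
The acceptance game of this graph is the evaluation game of the formula, which
is adequate \cite{HKMV17}. All the regions are $1$-regions. For $g$ and $g^d$
take $(\emptyset,\{e\})$ as both parts, and for literals and constants take
$(\emptyset,\emptyset)$. Otherwise take the regions of the immediate subterms,
repeating the region if there is only one.

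For a formula of $\Lmu[k]$ take its syntax tree, with an edge from each
occurrence of a variable to its binder. Binders and variables become
$\lor$-vertices with one successor, and priorities are assigned as usual. The
vertices of a subtree, with the binders of its free variables as exits, form a
region. It has at most $k$ exits, because all free occurrences of one variable in
the subtree have the same binder. Its parts are the regions of the immediate
subtrees, or $(\emptyset,\emptyset)$ at a leaf.
\end{proofof}

\begin{proofof}{Lemma~\ref{lem:step}}
By exchanging $s$ and $t$ we may assume that $\sq$ is $\leq$. Let $D$ consist of
$X$ and of the literal and modal vertices in $R$. The hypotheses give
$s\leq_D t$.

Let $v\in R$ and $s\models v$. A play from $(v,s)$ stays in $R$ and at the point
$s$ until it meets $D$. Starting from $(v,t)$, Eloise copies her winning strategy
from $(v,s)$ until the play meets $D$. If it never does, the two plays have the
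same sequence of vertices, and she wins. If it meets $w\in D$, then $s\models w$.
Hence $t\models w$, and she continues with a winning strategy from $(w,t)$.
\end{proofof}

\section{Proofs from Section 4}

\begin{proofof}{Lemma~\ref{lem:rows}}
For (1), take a tiling of the $n\times n$ square, put the cursor of the $i$-th
line at position $i$, and append $\#$.

For (2), suppose that there is such a chain. If $w_1$ does not end in $\#$, the
chain tiles the square. Otherwise all $w_i$ are rows, with at most $n-1$ cells
other than $\#$. A row has exactly one cursor, and $\uparrow$ moves the cursor
strictly to the right. So the chain has at most $n-1$ members.
\end{proofof}

\begin{proofof}{Proposition~\ref{prop:separator}}
In this proof a node is a node of an arbitrary $Q$-graph, and $\Phi$ ranges over
the finite sets of positive properties that contain all atoms.

The \emph{$\Phi$-type} of a node is the set of members of $\Phi$ that hold at it.
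It determines the state of the node. If $t$ is the type of an even node, let
$\chi_t=\bigwedge t$. If it is the type of an odd node, let
$\chi_t=\bigwedge\{\neg\psi\mid\psi\in\Phi\setminus t\}$. These properties are
positive and negative, respectively.

For nodes $x,y$ of opposite parity, write $x\approx_\Phi y$ if the type of the
even one is included in the type of the odd one. This holds iff $x$ satisfies
$\chi_t$ for the type $t$ of $y$, whichever of the two is even. It implies that
the states of $x$ and $y$ are comparable. Write $x\link_\Phi y$ if, in addition,
the link goes from the state of $x$ to that of $y$. Enlarging $\Phi$ can only
shrink these relations.

\smallskip\noindent\emph{Lifting paths.}
Let $K$ be a regular language of words of $\Phi$-types, in which all letters of
a word have the same parity. For each type $t$ consider the property
\[
\Ex\{\chi_{t_0}\cdots\chi_{t_r}\mid t_0\cdots t_r\in K,\ t_0=t\}.
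\]
We say that $\Phi'\supseteq\Phi$ \emph{lifts} $K$ if it contains this property
for each even $t$, and its negation for each odd $t$. Such a set has the
following feature.
\begin{quote}
Suppose that $x\approx_{\Phi'}y$ and that the $\Phi$-types along some path from
$y$ form a word of $K$. Then there are a word $t_0\cdots t_r\in K$, where $t_0$
is the type of $y$, and a path $x=x_0,\dots,x_r$ such that
$x_i\approx_\Phi y_i$ for every node $y_i$ of type $t_i$.
\end{quote}
Indeed, the displayed property for the type of $y$ holds at $y$, and hence at
$x$. Any finitely many languages can be lifted by one finite set. We identify a
word with the language that consists of it.

\smallskip\noindent\emph{Tails.}
A \emph{$\Phi$-tail} of length $\ell$ of a control node $x$ is a sequence
$x_\ell\link_\Phi\dots\link_\Phi x_0=x$ of level links. We prove the following
statement by downward induction on $\ell$.
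\begin{quote}
$(*_\ell)$\quad There is a $\Phi$ for which there is no critical link
$x\link_\Phi y$ such that $x$ has a $\Phi$-tail of length $\ell$.
\end{quote}
This suffices. Let $\Phi$ witness $(*_0)$, and take the disjunction of the
$\chi_t$ over the $\Phi$-types $t$ of $q_+$-nodes. It is positive and holds at all
$q_+$-nodes. If it held at a $q_-$-node, there would be a critical link.

\smallskip\noindent\emph{Start of the induction.}
Suppose that $\Dom$ does not tile the $n\times n$ square. Types over the set of
atoms are just states. Let $\Phi$ lift every word of at most $n+1$ states of one
parity. We show that there is no $\Phi$-tail of length $2n$, which gives
$(*_{2n})$.

Such a tail contains a segment
$x_1\link_\Phi y_1\link_\Phi x_2\link_\Phi\dots\link_\Phi x_n$ with all $x_i$
even. By \textbf{(witness)} and the absence of infinite paths, some path from
$x_1$ spells a row after its first node. Let $w_1$ be the prefix of length $n$ of
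this row, or the whole row if it is shorter.

Suppose that $x_i$ has kind $\kappa$ and that a path from $x_i$ spells $w_i$.
Lift this path to $y_i$, which has kind $\kappa+1$. Each state $(\kappa,\gamma)$
corresponds to a comparable cell state of kind $\kappa+1$, that is, to some
$(\kappa+1,\gamma,\gamma')$. The cells $\gamma'$ form a word $w_{i+1}$ with
$w_i\uparrow w_{i+1}$. Lift the new path to $x_{i+1}$, which has kind $\kappa+2$.
Now $(\kappa+1,\gamma,\gamma')$ corresponds to $(\kappa+2,\gamma')$. So a path
from $x_{i+1}$ spells $w_{i+1}$, and $w_{i+1}$ is a partial row. The resulting
chain $w_1\uparrow\dots\uparrow w_n$ contradicts Lemma~\ref{lem:rows}.

\smallskip\noindent\emph{Induction step.}
Let $\Phi$ witness $(*_{\ell+1})$. Call a word of types \emph{admissible} if its
states are control states and each may follow the previous one according to
\textbf{(control)}. Let $\Phi_1$ lift every admissible word of two $\Phi$-types
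and, for each $\Phi$-type $t$, the language of admissible words that end in $t$.
We first show:
\begin{equation}\label{eq:descent}
\parbox{0.8\textwidth}{if $x$ has a $\Phi_1$-tail of length $\ell$, then every
control node reachable from $x$ has a $\Phi$-tail of length $\ell$.}
\end{equation}
Let $u\link_{\Phi_1}v$ be a level link and let $v'$ be a control node reachable
from $v$. It suffices to find a level link $u'\link_\Phi v'$ with $u'$ reachable
from $u$, since we can repeat this along the tail.

Lifting gives an admissible word $t_0\cdots t_r$ from the type of $v$ to the type
of $v'$, and a path $u=u_0,\dots,u_r$. We check by induction on $i$ that there is
a level link from the state of $u_i$ to that of $t_i$. Let their kinds be
$\kappa$ and $\kappa+1$. If both flags are $\fF$, the next states are
$(\kappa,\fS)$ and $(\kappa+1,\fS)$. Otherwise the next state is $(\kappa,\fT)$
or $(\kappa+2,\fF)$ on one side, and $(\kappa+1,\fT)$ or $(\kappa+3,\fF)$ on the
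other. As these states are comparable, their flags agree. In each case we again
have a level link. Taking $u'=u_r$ proves \eqref{eq:descent}.

Call a node $z$ \emph{exposed} if there is a critical link $z\link_\Phi z'$ to
some node $z'$. An exposed node has flag $\fS$ and, by the choice of $\Phi$, no
$\Phi$-tail of length $\ell+1$. Let $K$ be the regular language of admissible
words $t_0\cdots t_{2r}$ of $\Phi_1$-types such that
\begin{itemize}
\item each $t_{2i}$ has flag $\fF$,
\item each $t_{2i+1}$ is the type of an exposed node, and
\item $t_{2r}$ is the type of a node without an exposed successor.
\end{itemize}
Let $\Phi_2\supseteq\Phi_1$ lift $K$. We claim that $\Phi_2$ witnesses $(*_\ell)$.

Suppose that $x\link_{\Phi_2}y$ is critical and that $x$ has a $\Phi_2$-tail of
length $\ell$. Starting at $y$, move alternately to an exposed successor and to a
successor with flag $\fF$. The second move is always possible by
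\textbf{(witness)}. As there are no infinite paths, we stop at an $\fF$-node
without an exposed successor. So the types along this path form a word of $K$.

Lifting gives a word $t_0\cdots t_{2r}\in K$ and a path $x=x_0,\dots,x_{2r}$.
Choose nodes $y_i$ of type $t_i$ as in the definition of $K$. They need not form
a path, but $x_i\approx_{\Phi_1}y_i$ for all $i$.

We show by induction on $i$ that $x_{2i}$ and $y_{2i}$ have states $(\kappa,\fS)$
and $(\kappa+1,\fF)$ for some $\kappa$. This holds for $i=0$. Assume it for some
$i<r$. Then $y_{2i+1}$ has state $(\kappa+1,\fS)$, and $x_{2i+1}$ has state
$(\kappa,\fT)$ or $(\kappa+2,\fF)$. In the first case
$x_{2i+1}\link_\Phi y_{2i+1}$ is a level link. By \eqref{eq:descent} the exposed
node $y_{2i+1}$ then has a $\Phi$-tail of length $\ell+1$, which is impossible.
So the second case holds, and the next states are $(\kappa+2,\fS)$ and
$(\kappa+3,\fF)$, as required.

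Finally, let $x_{2r}$ have state $(\kappa,\fS)$. It has a successor $z'$ with
state $(\kappa+2,\fF)$. Since $\Phi_1$ lifts admissible words of length two,
$y_{2r}$ has a successor $z$ with $z\approx_\Phi z'$. Its state is
$(\kappa+1,\fS)$, so $z\link_\Phi z'$ is critical. Thus $y_{2r}$ has an exposed
successor, a contradiction.
\end{proofof}

\section{Proofs from Section 5}

\subsection{Unsolvable Systems}

\begin{proofof}{Lemma~\ref{lem:mu}}
Add to \eqref{eq:bits} the negation of each equation, push negations inwards, and
replace $\neg P_h$ by a new unknown $\overline P_h$. This gives a positive system
of $2k$ equations in which all unknowns are guarded. By well-founded induction,
its least solution consists of the sets $P_h$ and their complements on the points
that satisfy $\WF$. Beki\'c's principle expresses each component by a closed
formula with $2k$ variables and least fixpoints only. Substitute the formulas for
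$P_1$ and $\overline P_1$ into $\WF\land\AG\Loc(P_1)\land P_1$, and write $\WF$
and $\mathrm{AG}$ with one variable.
\end{proofof}

\begin{proofof}{Lemma~\ref{lem:games}}
Call a point \emph{ordinary} if $\stp$ is false at it. For a positive property
$\psi$, let $O_{\psi,j}(Y)$ be the set of ordinary $s$ such that $\psi$ holds at
$(s,j)$ in $\M_Y$. For a negative property use $\M_{S\setminus Y}$ instead. In
both cases the set depends only on $Y\cap\sem{\stp}$. By induction on $\psi$ we
find games $\alpha_{\psi,j}$ such that $\diam{\alpha_{\psi,j}}Y$ agrees with
$O_{\psi,j}(Y)$ on ordinary points.

For the atom $q$ take $\gmark_{jq};\stp?$. For conjunction, disjunction and
negation use $\cap$, $\cup$ and the dual. The empty conjunction and disjunction
are given by $\top!$ and $\bot?$.

Let $\psi=\Ex K$. Take a finite automaton for $K$, record the current track in
its states, and apply Kleene's theorem. We obtain a regular expression $\pi$
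whose letters are steps $(\gedge_{ii'};\neg\stp?)$ and tests $O_{\psi',i}(Y)?$,
with $\psi'$ in the alphabet of $K$. Read as a PDL program $\pi[Y]$, it has the
property that $O_{\psi,j}(Y)$ agrees with $\diam{\pi[Y]}\top$ on ordinary points.
Let $\hat\pi$ be the game obtained by replacing these letters with
\[
\stp?\cup(\neg\stp?;\gedge_{ii'};\neg\stp?)\qquad\text{and}\qquad
\stp?\cup(\neg\stp?;(\alpha_{\psi',i}\cap\top?)),
\]
respectively.

Let $Z$ agree with $Y$ on $\stp$-points. We claim that $\diam{\hat\pi}Z$ agrees
with $Y$ on $\stp$-points and with $\diam{\pi[Y]}Z$ on ordinary points. We argue
by induction on $\pi$. We may assume that the symbol for the empty language does
not occur in $\pi$, since otherwise it can be eliminated or $\bot?$ is the
required game. The claim holds for the letters and for the empty word $\top?$,
and it is preserved by union and composition. For a star, compute the least
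fixpoint by iteration starting from $Z$. All stages agree with $Y$ on
$\stp$-points, so the induction hypothesis applies to each of them.

Finally put $\alpha_{\psi,j}=\hat\pi;(\neg\stp)!$. This applies $\hat\pi$ to the
union of $Y$ with the set of all ordinary points.
\end{proofof}

\begin{proofof}{Proposition~\ref{prop:upper}}
Let $\psi$ be given by Proposition~\ref{prop:separator}, and let $\alpha_j$ be
the game for $\psi$ and the track $j$ from Lemma~\ref{lem:games}. Let
$G_1,\dots,G_k$ be the least solution of the positive system
\begin{equation}\label{eq:guess}
x_h=\bigvee_i\diam{\gor_{hi}}\Bigl(\bigwedge_{h'}[\gbit_{ih'}]x_{h'}\land
\bigwedge_j[\groot_{ij}]\diam{\alpha_j}x_1\Bigr).
\end{equation}

Consider a model without infinite paths in which $\Loc(Y)$ holds everywhere,
where $Y$ is either $P_1$ or $G_1$. We show by well-founded induction that $P_h$
and $G_h$ agree at every point $s$, for all $h$. Assume that they agree at all
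proper descendants of $s$. Let $t$ be a $\groot_{ij}$-successor of an
$\gor_{hi}$-successor of $s$. The part of the track graph that is reachable from
$(t,j)$ is the same for $P_1$ and for $G_1$. By $\Loc(Y)$ it is a $Q$-graph, and
$(t,j)$ has state $q_+$ or $q_-$. Hence $t$ satisfies $\diam{\alpha_j}G_1$ iff it
satisfies $\st_{jq_+}(P_1)$. So the right-hand sides of \eqref{eq:bits} and
\eqref{eq:guess} agree at $s$.

Applying this to generated submodels, once for each choice of $Y$, we obtain
\[
\phi_{k,\Dom}\equiv\WF\land\AG\Loc(G_1)\land G_1 .
\]
Game logic and $\Lmu[k]$ contain $\WF$, and they are closed under negation, the
Boolean and modal connectives and $\mathrm{AG}$. So it remains to express $G_1$.

If $k=1$, then $G_1$ is $\diam{\beta^*}\bot$, where
\[
\beta=\bigcup_i\Bigl(\gor_{1i};\bigl(\gbit_{i1}^d\cap\bigcap_j(\groot_{ij}^d;\alpha_j)\bigr)\Bigr).
\]
If $k\geq2$, write each $\diam{\alpha_j}x_1$ with the variables $x_1,x_2$, using
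Lemma~\ref{lem:translations}. For $B\sse\{1,\dots,k\}$ with $1\in B\cup\{h\}$,
define $\theta_h^B$ as follows. If $h\in B$, it is $x_h$. Otherwise it is
$\mu x_h$ applied to the $h$-th right-hand side of \eqref{eq:guess}, with each
$[\gbit_{ih'}]x_{h'}$ replaced by $[\gbit_{ih'}]\theta_{h'}^{B\cup\{h\}}$.
Nothing is substituted into the formulas $\diam{\alpha_j}x_1$, so no variable is
captured. By Beki\'c's principle, $\theta_1^\emptyset\in\Lmu[k]$ defines $G_1$.
\end{proofof}

\subsection{Solvable Systems}

Fix a solvable $\Dom$ and a syntax graph $\G$ of width at most $k$. Letters and
games that are not used in the reduction are empty in all our trees.

A \emph{slot} describes the successors of a root on one track. It is a finite set
of trees, each with a label $\gbit_h$, $\groot_j$, $\gedge_j$ or $\gmark_q$. For a
word $w=\lambda_1\cdots\lambda_m$ of slots, let $\tree(w)$ be the tree whose root
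satisfies no letter and has the trees in $\lambda_i$ as $\gbit_{ih}$-,
$\groot_{ij}$-, $\gedge_{ij}$- or $\gmark_{iq}$-successors, according to their
labels.

For slots, $\lambda\sq^+_D\lambda'$ means that, for each label, the two sets of
trees with this label are related by $\sq_D$. It implies
$\tree(w[\lambda])\sq^+_D\tree(w[\lambda'])$ for every word $w[\cdot]$ with
variable positions.

\begin{definition}
A \emph{switch} for a region $\rho$ consists of a track $i$ and finite sets
$\mathcal S_0,\mathcal S_1$ of legal trees such that
\begin{enumerate}
\item $M_i$ fails at all trees in $\mathcal S_0$ and holds at some tree in
$\mathcal S_1$;
\item each $v\in N_\rho$ takes the same set of truth values on $\mathcal S_0$ as
on $\mathcal S_1$.
\end{enumerate}
An \emph{input pair} is a pair $(t^+,t^-)$ of legal trees with a label. Either the
label is $\gbit_h$, and $P_h$ holds at $t^+$ and fails at $t^-$. Or the label is
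$\groot_j$, and $(t^+,j)$ and $(t^-,j)$ have states $q_+$ and $q_-$.

A region $\rho$ is \emph{confused} if there is an input pair with
$t^+\leq_{C_\rho}t^-$ and there is an input pair with $t^+\geq_{C_\rho}t^-$.
\end{definition}

Call a legal tree \emph{bare} if its root has no $\gor$-successors. Given a switch
for $\rho$, a bare tree $z$ and $u\in\{0,1\}^k$, let $z^u$ be obtained by adding
the trees in $\mathcal S_{u_h}$ as $\gor_{hi}$-successors of the root, for every
$h$. Then $z^u$ is legal, its tracks have the same states as those of $z$, and it
satisfies $P_h$ iff $u_h=1$. By the second condition on switches,
\begin{equation}\label{eq:switch}
z\sq^+_D y\quad\text{implies}\quad z^u\sq^+_D y^{u'}
\qquad\text{for all }D\sse N_\rho\text{ and all }u,u'.
\end{equation}

\begin{lemma}\label{lem:switch}
If both parts of a $k$-region $\rho$ are confused, then $\rho$ has a switch.
\end{lemma}

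\begin{proof}
Let the parts be $\rho_1=(R_1,X_1)$ and $\rho_2=(R_2,X_2)$. Let $(t_a^+,t_a^-)$,
for $a=1,\dots,4$, be the input pairs for the two parts and the two directions.
Let $\lambda_0$ be the slot that consists of $t_1^+,\dots,t_4^+$ with their
labels. Let $\lambda_a$ be formed in the same way with $t_a^-$ as its $a$-th
tree.

Colour each word $w$ over $\lambda_0,\dots,\lambda_4$ by the truth values of
$X_1\cup X_2$ at $\tree(w)$. There are at most $4^k$ colours. Take $w[\cdot]$ from
the Hales--Jewett theorem, let $i$ be a variable position, and put
$s_a=\tree(w[\lambda_a])$. These five trees are legal and agree on $X_1\cup X_2$.
The formula $M_i$ holds at $s_0$ and fails at $s_1,\dots,s_4$.

If $t_a^+\sq_{C_{\rho_l}}t_a^-$, then $s_0\sq^+_{N_{\rho_l}}s_a$, and so
$s_0\sq_{C_{\rho_l}}s_a$ by Lemma~\ref{lem:step}. For each
$v\in C_{\rho_1}\cup C_{\rho_2}$ there are thus $a,a'\geq1$ with
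$s_a\leq_v s_0\leq_v s_{a'}$. One of $s_a$ and $s_{a'}$ gives $v$ the same truth
value as $s_0$ does. Since $N_\rho\sse C_{\rho_1}\cup C_{\rho_2}$, the sets
$\mathcal S_0=\{s_1,\dots,s_4\}$ and $\mathcal S_1=\mathcal S_0\cup\{s_0\}$ form a
switch on track $i$.
\qed
\end{proof}

\begin{lemma}\label{lem:confused}
Every $k$-region that has a switch is confused.
\end{lemma}

\begin{proof}
Let the region be $\rho=(R,X)$, and write $C=C_\rho$.

Suppose first that $z^u$ and $z^{u'}$ agree on $X$ for some bare $z$ and some
$u\neq u'$. By \eqref{eq:switch} and Lemma~\ref{lem:step} they agree on $C$. They
differ in some $P_h$, so they form an input pair for both directions, and we are
done.

We may therefore assume that, for each bare $z$, the map from $u$ to the truth
values of $X$ at $z^u$ is injective. As $|X|\leq k$, it is bijective. Let
$\mute{z}$ be the tree $z^u$ at which all exits are false. By \eqref{eq:switch}
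and Lemma~\ref{lem:step},
\begin{equation}\label{eq:mute}
z\sq^+_C y\quad\text{implies}\quad\mute{z}\sq_C\mute{y}.
\end{equation}

\smallskip\noindent\emph{Step 1: markers.}
Let $z$ be a single point that satisfies $\stp$. Let $\mute{z}=z^u$, and let $u'$
differ from $u$ exactly in the first position. Then $z^u\leq_C z^{u'}$, by
\eqref{eq:switch} and Lemma~\ref{lem:step}. Name these two trees $b_0$ and $b_1$,
so that $P_1$ holds at $b_1$. From now on $\sq$ is a fixed one of $\leq$ and
$\geq$, chosen so that
\[
b_0\sq_C b_1 .
\]
The input pair $(b_1,b_0)$ with label $\gbit_1$ provides one of the two required
directions. It remains to find an input pair with $t^+\sq_C t^-$.

For a state $q$ and a finite set $J$ of pairs $(t,j)$ of a tree and a track, we
define $\slot(q,J)$. For each $q'\in Q$ it contains, with label $\gmark_{q'}$,
the tree $b_1$ if $q'\leq q$ and the tree $b_0$ otherwise. For each $(t,j)\in J$
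it contains $t$ with label $\gedge_j$. We call the slot \emph{proper} if the trees
in $J$ are legal and the pairs in $J$ have states that, as the successors of a
$q$-node, satisfy Definition~\ref{def:qgraph}. If all slots of $w$ are proper or
empty, then $\tree(w)$ is bare, and a track that holds $\slot(q,J)$ has state $q$.

The objects that we build below are indexed by states or kinds. For two objects
of opposite parity, $\bowtie_D$ means that the even one is $\sq_D$ the odd one.
We use $\bowtie_D^+$ in the same way. If $q<q'$, then
${\downarrow}q\sse{\downarrow}q'$. So slots with linked states always satisfy
$\bowtie^+_C$ on the labels $\gmark_{q''}$, and only their sets $J$ have to be
compared. Successors have the parity of their slot, so the direction of $\bowtie$
is the same for the slots and for their successors.

\smallskip\noindent\emph{Step 2: rows.}
A row $w$ and an even kind $\kappa$ determine a word $q_1\cdots q_r$ of cell
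states of kind $\kappa$. So do two rows $w\uparrow w'$ and an odd kind. For such a
word define trees $t_r,\dots,t_1$ by
\[
t_a=\mute{\tree(\slot(q_a,J_a)\,\emptyset\cdots\emptyset)},\qquad
J_r=\emptyset,\qquad J_a=\{(t_{a+1},1)\}\ \text{ for }a<r.
\]
All these slots are proper. We denote $t_1$ by $\row(\kappa,w)$ or
$\row(\kappa,w,w')$. Induction along the word with \eqref{eq:mute} gives, for odd
$\kappa$,
\begin{equation}\label{eq:rows}
\row(\kappa-1,w)\sq_C\row(\kappa,w,w')\quad\text{and}\quad
\row(\kappa+1,w')\sq_C\row(\kappa,w,w').
\end{equation}

By Lemma~\ref{lem:rows} and the pigeonhole principle there is a chain
$w_0\uparrow\dots\uparrow w_n$ of rows, with $n\geq1$, such that
$\row(\kappa,w_0)$ and $\row(\kappa,w_n)$ agree on $C$ for both even $\kappa$.
This is the only place where we use that $\Dom$ is solvable. Put
\[
\Rows_\kappa=\begin{cases}
\{\row(\kappa,w_a)\mid 0\leq a\leq n\}&\text{for even }\kappa,\\
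\{\row(\kappa,w_a,w_{a+1})\mid 0\leq a<n\}&\text{for odd }\kappa.
\end{cases}
\]
Then $\Rows_\kappa\bowtie_C\Rows_{\kappa+1}$ for all $\kappa$. Indeed,
\eqref{eq:rows} provides a partner for every tree, except for the even tree at
one end of the chain. That tree can use the partner of the even tree at the other
end.

\smallskip\noindent\emph{Step 3: bundles.}
A \emph{front bundle} $A$ consists of a track $j$ and a legal tree $A(q)$ for each
of the four states with flag $\fF$. A \emph{rear bundle} consists of a track $j$
and a legal tree $A(q)$ for each of the eight states with flag $\fS$ or $\fT$. In
both cases we require that $(A(q),j)$ has state $q$, and that
$A(q)\bowtie_C A(q')$ whenever $q$ and $q'$ are linked.

A finite list $\mathcal A$ of bundles determines proper slots
$\mathcal A(q)=\slot(q,J)$ as follows. The trees of a bundle are taken on the
track of that bundle, and rows are taken on track $1$.
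\begin{itemize}
\item If $\mathcal A$ contains no front bundle, then $q$ ranges over the states
$(\kappa,\fF)$. The set $J$ consists of $\Rows_\kappa$ and the trees
$A(\kappa,\fS)$ for $A$ in $\mathcal A$.
\item Otherwise $q$ ranges over the states $(\kappa,\fS)$ and $(\kappa,\fT)$. The
set $J$ consists of $\Rows_\kappa$, the trees $A(\kappa,\fT)$ for the rear bundles
$A$, and the trees $B(\kappa+2,\fF)$ for the front bundles $B$ in $\mathcal A$.
\end{itemize}
If $q$ and $q'$ are linked, then $\mathcal A(q)\bowtie^+_C\mathcal A(q')$. This
follows from Step~2 and the fact that the two trees taken from any one bundle
have linked states.

Suppose that we are given some lists with at most $20$ slots in total, and a set
$U$ of at most $2k$ vertices. Colour each word $w$ over these slots by the truth
values of $U$ at $\mute{\tree(w)}$, and take $w[\cdot]$ from the Hales--Jewett
theorem. Fix a variable position as the track. By \eqref{eq:mute}, each list
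$\mathcal A$ yields a bundle
\[
q\mapsto\mute{\tree(w[\mathcal A(q)])}.
\]
All trees of these bundles agree on $U$. We say that we \emph{realise the lists
over $U$}.

A rear bundle $A$ and a front bundle $B$ \emph{match on} a set $D$ if they have
the same track and $A(\kappa,\fS)\bowtie_D B(\kappa+1,\fF)$ for all $\kappa$. Let
$\rho'=(R',X')$ be a region with $R'\sse R$, so that $N_{\rho'}\sse N_\rho$. Then
\eqref{eq:switch} and Lemma~\ref{lem:step} give the following criterion.
\begin{equation}\label{eq:match}
\parbox{0.84\textwidth}{If $\mathcal A(\kappa,\fS)\bowtie^+_{N_{\rho'}}
\mathcal B(\kappa+1,\fF)$ for all $\kappa$, and $\mathcal A$ and $\mathcal B$ are
realised together over a set that contains $X'$, then the resulting bundles match
on $C_{\rho'}$.}
\end{equation}

\smallskip\noindent\emph{Step 4: the inner induction.}
We claim that for every $k$-region $\rho'=(R',X')$ with $R'\sse R$ and
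$C_{\rho'}\sse C$, there are a rear bundle and a front bundle that match on
$C_{\rho'}$. We use induction along Definition~\ref{def:width}.

Let $R'=\emptyset$. Realise the empty list to obtain a front bundle $B$. Then
realise the list $(B)$ and the empty list over $X'$. Since $N_{\rho'}=\emptyset$,
the criterion \eqref{eq:match} applies.

Now let $\rho'$ have parts $\rho_1=(R_1,X_1)$ and $\rho_2=(R_2,X_2)$. For $l=1,2$
let the rear bundle $A_l$ and the front bundle $B_l$ match on $C_{\rho_l}$. The
three lists
\[
(A_1,A_2),\qquad(B_1,A_2),\qquad(A_1,B_2)
\]
have $4+8+8=20$ slots. Realise them over $X_1\cup X_2$. This gives a front bundle
$B'$ and rear bundles $A_1'$ and $A_2'$, all on one track. Compare the slot of
$(B_1,A_2)$ for $(\kappa,\fS)$ with the slot of $(A_1,A_2)$ for $(\kappa+1,\fF)$.
Their successors correspond as follows:
\[
\begin{array}{rcl}
B_1(\kappa+2,\fF)&\bowtie_{C_{\rho_1}}&A_1(\kappa+1,\fS),\\
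A_2(\kappa,\fT)&\bowtie_C&A_2(\kappa+1,\fS),\\
\Rows_\kappa&\bowtie_C&\Rows_{\kappa+1}.
\end{array}
\]
Corresponding successors lie on the same track. By \eqref{eq:match}, $A_1'$ and
$B'$ match on $C_{\rho_1}$. In the same way, $A_2'$ and $B'$ match on
$C_{\rho_2}$.

Next realise the two lists
\[
(B',A_1',A_2')\qquad\text{and}\qquad(A_1',A_2')
\]
over $X'$. Compare the slot of the first for $(\kappa,\fS)$ with the slot of the
second for $(\kappa+1,\fF)$, at a vertex $v\in N_{\rho'}$. The rows correspond,
and $A_l'(\kappa,\fT)\bowtie_C A_l'(\kappa+1,\fS)$ for $l=1,2$. The only remaining
successor is $B'(\kappa+2,\fF)$. Choose $l$ with $v\in C_{\rho_l}$, and take
$A_l'(\kappa+1,\fS)$ as its partner. Thus the two slots are related by
$\bowtie^+_{N_{\rho'}}$, and \eqref{eq:match} proves the claim.

\smallskip
Apply the claim to $\rho$ itself. We obtain bundles $A$ and $B$, on a track $j$,
that match on $C$. The trees $t^+=A(0,\fS)$ and $t^-=B(1,\fF)$ form an input pair
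with label $\groot_j$, and $t^+\sq_C t^-$.
\qed
\end{proof}

\begin{proofof}{Proposition~\ref{prop:lower}}
We show by induction that every $k$-region $\rho=(R,X)$ has a switch. If
$R=\emptyset$, then $N_\rho=\emptyset$. Take $\mathcal S_0=\emptyset$, and let
$\mathcal S_1$ consist of a single point, at which $M_1$ holds vacuously.
Otherwise the parts of $\rho$ have switches. They are confused by
Lemma~\ref{lem:confused}, so $\rho$ has a switch by Lemma~\ref{lem:switch}.

In particular, $(V,\emptyset)$ has a switch. Let $z$ be a single point. By
\eqref{eq:switch} and Lemma~\ref{lem:step}, the legal trees $z^{0\cdots0}$ and
$z^{1\cdots1}$ agree on all vertices of $\G$. Only the second satisfies $P_1$.
\end{proofof}

\section{Proofs from Section 6}

\begin{proofof}{Theorem~\ref{thm:interpolation}}
Let $\bar p=p_1,\dots,p_k$ and $\bar p'$ be fresh letters. Let $\Theta_h(\bar p)$
be the right-hand side of the $h$-th equation in \eqref{eq:bits}, with $\bar p$ in
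place of the unknowns. For a modal formula $\chi(\bar p)$, let $\chi^x(\bar p)$ be
obtained by passing to negation normal form and conjoining the variable $x$ to
each literal $p_h$ or $\neg p_h$. Put
\[
\delta(\bar p)=\mu x.\bigwedge_h\Bigl(\bigl(p_h\land\Theta_h^x(\bar p)\bigr)\lor
\bigl(\neg p_h\land(\neg\Theta_h)^x(\bar p)\bigr)\Bigr).
\]
By Lemma~\ref{lem:translations}, this is equivalent over neighbourhood models to a
game logic formula $\diam{\beta^*}\bot$. If a tree is expanded by interpreting
each $p_h$ as $P_h$, then $\delta(\bar p)$ holds everywhere, by induction on the
height.

We claim that the formula
\begin{equation}\label{eq:implicit}
\delta(\bar p)\land\delta(\bar p')\to\bigwedge_h(p_h\leftrightarrow p_h')
\end{equation}
is valid in every neighbourhood model. Let $W=\sem{\delta(\bar p')}$. Let $Z$ be
the set of points that lie outside $W$ or at which $\bar p$ and $\bar p'$ agree.
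For every modal formula $\chi$, the sets defined by $\chi^Z(\bar p)$ and
$(\neg\chi)^W(\bar p')$ are disjoint. For the literals in $\bar p$ this follows
from the definition of $Z$. The other literals and the Boolean steps are
immediate. For the modal steps, monotonicity shows that $\diam{g}A$ and
$\diam{g^d}B$ are disjoint whenever $A$ and $B$ are.

Let $s\in W$ satisfy the body of $\delta(\bar p)$ with $x=Z$. It also satisfies
the body of $\delta(\bar p')$ with $x=W$. If $p_h$ and $p_h'$ differed at $s$, we
would contradict disjointness for $\chi=\Theta_h$ or for $\chi=\neg\Theta_h$. So
$s\in Z$. Hence $Z$ is a prefixpoint of the body, and
$\sem{\delta(\bar p)}\sse Z$. This proves \eqref{eq:implicit}.

(1) Take any solvable $\Dom$. By \eqref{eq:implicit}, the implication
\[
\delta(\bar p)\land p_1\ \to\ (\delta(\bar p')\to p_1')
\]
is valid in all neighbourhood models. An interpolant contains none of the letters
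$\bar p,\bar p'$. Interpreting both tuples as $P_1,\dots,P_k$ shows that it agrees
with $P_1$ on all trees. By Propositions~\ref{prop:width} and~\ref{prop:lower}, it
belongs neither to game logic nor to $\Lmu[k]$.

(2) Take $k=1$ and a solvable $\Dom$. By \eqref{eq:implicit}, $\delta(p_1)$
defines $p_1$ implicitly over both classes of models. An explicit definition would
agree with $P_1$ on all trees, which is again impossible.

(3) Take $k=1$ and an arbitrary $\Dom$. Let
\[
\epsilon(p)=\WF\land\AG\bigl((p\leftrightarrow\Theta_1(p))\land\Loc(p)\bigr).
\]
Over Kripke models, $\epsilon(p)$ says that the current point is legal and that
$p$ agrees with $P_1$ at all reachable points. So the implication
\[
\epsilon(p)\land p\ \to\ (\epsilon(p')\to p')
\]
is valid, $\phi_{1,\Dom}$ is an interpolant for it, and every interpolant agrees
with $P_1$ on legal trees. By Propositions~\ref{prop:width}, \ref{prop:upper}
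and~\ref{prop:lower}, it has an interpolant in game logic iff $\Dom$ is
unsolvable.
\end{proofof}

\end{document}
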